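\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Limits of Delay Independent Secondary Frequency Control: A Converse Scattering Theorem and a Majority Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Optimal secondary frequency control relies on communication, and a recurring goal is to keep it stable however large the delays are. Known results certify particular controllers, mostly for constant delays and often by means of the scattering transformation. We determine when the goal can be met at all, for delays of unrestricted size that vary slowly. For every stable linear network model, placement of sensors and linear dispatch rule, we prove that an exactly optimal, delay independent, linear time-invariant scheme exists if and only if there are local scattering transformations under which the steady-state network is a strict contraction and the optimal dispatch is a strict expansion. The condition does not involve the network transients, the controller order, or the choice of strongly connected communication graph. For schemes that sense demand only through the frequency, such as distributed averaging and single-area automatic generation control, it becomes a majority law: one generator must supply more than half of every demand increment. When all shares are below one half, we further prove that every stabilizing optimal scheme is made exponentially unstable by bounded periodic delays with an arbitrarily small rate of variation.
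\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{econdary} frequency control has to remove the frequency error caused by a change in demand and to divide the new demand economically among the generators. The second task is normally carried out over a communication network whose delays are not known in advance. This paper asks which power networks admit a controller that performs both tasks exactly and is stable regardless of the size of the delays.

\textbf{Literature review:}
Two families of controllers are in common use. Distributed averaging proportional-integral (DAPI) schemes \cite{zhao,simpson} measure only the frequency, as does gather-and-broadcast control \cite{gather}. Primal-dual schemes \cite{mallada,kasis} measure or reconstruct the demand and can enforce operational constraints. Stability for all constant delays has been proved for particular designs in \cite{zhang,koerts}. Li, Watson and Lestas \cite{source}, whose work is our starting point, obtained it for a primal-dual scheme by reformulating the controller so that the scattering transformation of \cite{anderson} applies. For time-varying delays, \cite{schiffer,alghamdi} give sufficient conditions that depend on bounds for the delays.

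These works analyze given controllers. They leave open whether scattering is one device among many, whether the demand information used in \cite{source} is needed, and whether guarantees for constant delays can survive a slow drift of the delays.

Several ideas from outside power systems are close to ours. Generalized scattering transformations for one plant and one remote controller, with constant delays, are developed in \cite{hirche}. Quadratic separation is known to be necessary for well-posedness of uncertain feedback loops \cite{iwasaki}. Scaled small-gain conditions are necessary against slowly varying contractions \cite{poolla}, and link supply rates are used for distributed synthesis over nonideal interconnections in \cite{langbort}. Such necessity arguments use general operators as perturbations. A delay can only replay the transmitted signal, and a slowly varying delay must replay it in order, so those arguments do not directly apply to delays. Individual systems that are destabilized by delay variation are given in \cite{louisell}. Our negative results concern all controllers of a given information structure at once.

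\textbf{Contributions:}
\begin{enumerate}
\item We give a necessary and sufficient condition for the existence of an optimal, delay independent, linear time-invariant scheme (Theorem~\ref{thm:main}). If any such scheme exists, of any order and on any graph, then a scattering scheme exists on every strongly connected graph. The network need not be passive or lossless.
\item For frequency feedback we solve the condition explicitly. It holds exactly when one participation factor exceeds $1/2$ (Theorem~\ref{thm:majority}).
\item If all participation factors are below $1/2$, we show that every stabilizing optimal frequency feedback scheme has an exponentially growing solution under bounded, periodic, arbitrarily slow delays (Theorem~\ref{thm:unstable}).
\end{enumerate}
The construction in the first result and the instability in the third also hold locally for nonlinear models.

\textbf{Paper Organization:}
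Sections~\ref{sec:pre} and~\ref{sec:model} fix the notation and the model. Section~\ref{sec:exist} contains the existence theorem, and Section~\ref{sec:freq} treats frequency feedback. Two examples follow in Section~\ref{sec:ex}, and Section~\ref{sec:con} concludes. All proofs are collected in the Appendix.

\section{Preliminaries}\label{sec:pre}
We write $i=\sqrt{-1}$, $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for an operator or $L^2$ norm, and $\rho$ for the spectral radius. Controllers $j=1,\dots,n$ communicate over a directed graph. A link $e=(l,j)$ leads from $l$ to $j$. The vector sent on it is $m_e$ and the vector received is $r_e$. Symbols without subscripts denote stacked vectors.

Let $0<\delta<1$. Delays $\tau_e:\mathbb R\to[0,\infty)$ are called \emph{$\delta$-slow} if each has Lipschitz constant at most $\delta$. They need not be bounded. The map $t\mapsto t-\tau_e(t)$ is then increasing, so no message is lost or reordered. The operator $(D_\tau f)_e(t)=f_e(t-\tau_e(t))$ has $L^2$ norm at most $(1-\delta)^{-1/2}$.

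All closed loops below have the form
\begin{equation}\label{eq:loop}
\dot\xi=F\xi+Hr+v,\qquad m=C\xi,\qquad r=D_\tau m,
\end{equation}
with real matrices and a disturbance $v$. When $F$ is Hurwitz we put $M(s)=C(sI-F)^{-1}H$ and $M_0=M(0)$.

\begin{definition}\label{def:di}
System \eqref{eq:loop} is \emph{delay independent stable} if there is $\delta>0$ such that, for all $\delta$-slow delays and all $v\in L^2(0,\infty)$, the solution that vanishes for $t\le0$ belongs to $L^2$.
\end{definition}

The rate $\delta$ may be as small as the designer wishes, and no gain bound that is uniform over the delays is required. For periodic delays, a \emph{growing solution} is a nonzero solution with $v=0$ of the form $e^{st}f(t)$, where $\re s>0$ and $f$ has a period in common with the delays. We use complex solutions freely, since their real and imaginary parts are solutions.

We rely on the following standard results.
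\begin{enumerate}
\item[(F1)] \emph{Finsler's lemma.} If a quadratic form $q_1$ is positive definite on the null space of a positive semidefinite form $q_2$, then $q_1+\gamma q_2$ is positive definite for large $\gamma$.
\item[(F2)] A linear system with several control stations is stabilizable by local dynamic output feedback if its fixed modes have negative real parts. The fixed modes are the eigenvalues common to all block diagonal static output feedbacks \cite{wang}.
\item[(F3)] The eigenvalues of a Hilbert--Schmidt operator $W$ satisfy $\sum|\lambda_k|^2\le\|W\|_{\rm HS}^2$ and $\tr W^L=\sum\lambda_k^L$ for $L\ge2$. The determinant $\det_2(I-W)$ is analytic in $W$ and vanishes exactly when $1$ is an eigenvalue. For small $z$, $\log\det_2(I-zW)=-\sum_{L\ge2}z^L\tr W^L/L$ \cite{simon}.
\item[(F4)] The origin is an unstable fixed point of a continuous map $x\mapsto Wx+O(\|x\|^2)$ on a Banach space if $W$ is bounded and $\rho(W)>1$ \cite[Thm.~5.1.5]{henry}.
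\end{enumerate}

\section{Power System Model}\label{sec:model}
Near an operating point, the network with its primary controllers is described by
\begin{equation}\label{eq:plant}
\dot x=Ax+\sum_jB_ju_j+B_dd,\qquad y_j=C_jx+E_jd .
\end{equation}
Here $d$ is the constant change in demand, $u_j$ is the input set by controller $j$, and $y_j$ is what that controller measures. All dimensions are arbitrary.

\begin{assumption}\label{as:stable}
The matrix $A$ is Hurwitz.
\end{assumption}

This assumption is in force throughout. It holds for the linearized swing and generation dynamics of \cite{source}, once a reference angle is fixed and the angle differences at equilibrium are below $\pi/2$. It also admits losses, voltage dynamics and governors of any order.

The desired steady state is $u=Sd$ for a given matrix $S$. Typically $S$ is the derivative of the solution of a dispatch problem, which may have active tie-line, line flow or generation constraints. For the problem
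\begin{equation}\label{eq:ogr}
\min_u\ \sum_j\tfrac12q_ju_j^2\quad\text{subject to}\quad\sum_ju_j=\mathbf 1^Td,
\end{equation}
the solution is $u_j=\kappa_j\mathbf 1^Td$, with \emph{participation factors} $\kappa_j=q_j^{-1}/\sum_lq_l^{-1}$.

A \emph{scheme} consists of a directed graph and finite-dimensional controllers
\begin{equation}\label{eq:ctrl}
\begin{bmatrix}\dot z_j\\u_j\end{bmatrix}=K_j\begin{bmatrix}z_j\\y_j\\r^j\end{bmatrix},
\qquad m^j=K_j'\begin{bmatrix}z_j\\y_j\end{bmatrix},
\end{equation}
where $r^j$ and $m^j$ collect the messages received and sent by $j$. The orders, the message dimensions and the constant matrices $K_j,K_j'$ are unrestricted, and may be chosen with full knowledge of \eqref{eq:plant}. A received signal has to pass through some filter, of any bandwidth, before it is retransmitted.

A scheme is \emph{optimal} if for every $d$ the closed loop has an equilibrium with $u=Sd$. Delays do not affect equilibria, and the deviation $\xi$ of $(x,z)$ from equilibrium obeys \eqref{eq:loop}.

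Let $w_j=(u_j,y_j)$. Two subspaces of vectors $w$ will decide the problem:
\begin{align*}
\mathcal W_0&=\{\text{steady states of \eqref{eq:plant} with }d=0,\ u\text{ arbitrary}\},\\
\mathcal W_*&=\{\text{steady states of \eqref{eq:plant} with }u=Sd,\ d\text{ arbitrary}\}.
\end{align*}
By Assumption~\ref{as:stable}, $\dim\mathcal W_0=\dim u$.

\section{Existence of Delay Independent Schemes}\label{sec:exist}
We first introduce the condition. We then show that delay independent stability forces an energy inequality on the links, and deduce the main result.

\subsection{Scattering Transformations}
\begin{definition}
A \emph{scattering transformation} is a family of invertible linear maps $w_j\mapsto(a_j,b_j)$ with $\dim a_j=\dim u_j$. It is \emph{separating} if
\begin{equation}\label{eq:sep}
|b|<|a|\ \text{ on }\mathcal W_0\setminus\{0\},\qquad
|a|<|b|\ \text{ on }\mathcal W_*\setminus\{0\}.
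\end{equation}
\end{definition}

One may think of $a_j$ as the wave that enters the network at controller $j$ and of $b_j$ as the wave that leaves it. The classical choice is $(u_j\pm y_j)/\sqrt2$. The following form of the condition is easier to check.

\begin{lemma}\label{lem:forms}
A separating scattering transformation exists if and only if there are quadratic forms $Q_j(w_j)$, each nonpositive on some subspace of dimension $\dim y_j$, whose sum $Q$ is positive definite on $\mathcal W_0$ and nonpositive on $\mathcal W_*$.
\end{lemma}
See Appendix~A for the proof. Once the subspaces are chosen, these are linear matrix inequalities.

\subsection{Communication Delays and Link Energy}
\begin{lemma}[Constant delays]\label{lem:const}
Suppose that $F+HC$ is Hurwitz and that no constant delays admit a growing solution. Then $F$ is Hurwitz and $\rho(M_0)\le1$.
\end{lemma}

This is a variant of a classical argument \cite{chen}, and is proved in Appendix~B. Constant delays commute with each other. The next lemma shows that slow delays can imitate arbitrary unitary matrices, commuting or not. We write $\langle\cdot\rangle$ for the mean over a period.

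\begin{lemma}[Slow delays]\label{lem:tower}
Let a unitary $k\times k$ matrix $U_e$ be given for each link, and let $\delta,\varepsilon>0$. There are a smooth $2\pi$-periodic unitary matrix function $\Phi$ and $2\pi$-periodic $\delta$-slow delays $\theta_e$ such that
\begin{equation}\label{eq:tower}
\sum_e\big\langle|\Phi(\sigma-\theta_e(\sigma))-U_e\Phi(\sigma)|^2\big\rangle\le2\varepsilon .
\end{equation}
\end{lemma}

\begin{lemma}[Link energy]\label{lem:link}
If \eqref{eq:loop} is delay independent stable, then $F$ is Hurwitz and $M_0^TPM_0<P$ for some real $P=\diag(P_e)>0$ with one block for each link.
\end{lemma}
These two lemmas are proved in Appendices~C and~D.

\subsection{Stability and Optimality}
\begin{theorem}[Converse scattering theorem]\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] On some graph there is an optimal scheme that is delay independent stable.
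\item[(ii)] There is a separating scattering transformation.
\item[(iii)] On every strongly connected graph there is an optimal scheme for which, for some $\delta>0$, the $L^2$ gain from $v$ to $\xi$ is bounded uniformly over all $\delta$-slow delays.
\end{enumerate}
\end{theorem}
Appendix~E contains the proof. In the scheme constructed for (iii), each controller regulates its incoming wave $a_j$ to a reference, and the references are a contractive function of the delayed outgoing waves.

\begin{corollary}[Nonlinear networks]\label{cor:nl}
Let \eqref{eq:plant} and $S$ be the linearizations of a $C^1$ network model and a $C^1$ dispatch rule, and suppose that the optimal steady state $w^*(d)$ is a map of constant rank. If (ii) holds, then on every strongly connected graph there are a nonlinear scheme and $\delta>0$ such that, for every small $d$ and all $\delta$-slow delays, the closed loop has a locally asymptotically stable equilibrium with $w=w^*(d)$.
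\end{corollary}
See Appendix~F for the proof.

\begin{remark}\label{rm:meter}
If every component of $d$ is measured by some controller, as in primal-dual schemes, then (ii) holds for every network and every $S$. Indeed, let $d^j$ be the part of $d$ contained in $y_j$, and take $Q_j=|u_j|^2-\|S\|^2|d^j|^2$ in Lemma~\ref{lem:forms}.
\end{remark}

\begin{remark}
The theorem concerns time-invariant schemes. It says nothing about protocols that use time stamps or discrete logic. Definition~\ref{def:di} requires internal stability, and so differs from the convergence to a continuum of equilibria proved in \cite{source} for constant delays. The scheme in (iii) establishes existence; it uses the network model and is not a plug-and-play design.
\end{remark}

\section{Frequency Feedback}\label{sec:freq}
We now consider controllers that learn about the demand only through the frequency.

\begin{assumption}\label{as:freq}
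Each $u_j$ is scalar. There are vectors $g_j$, nonzero vectors $h_j$ and a number $\beta>0$ such that every steady state of \eqref{eq:plant} satisfies
\begin{equation}\label{eq:freq}
y_j=g_ju_j+h_j\omega,\qquad\beta\omega=\sum_lu_l-\mathbf 1^Td .
\end{equation}
The dispatch is $u_j=\kappa_j\mathbf 1^Td$, with $\kappa_j\ge0$ and $\sum_j\kappa_j=1$.
\end{assumption}

Thus $\omega$ is the synchronous frequency deviation, which vanishes at the optimal steady state, and a controller may measure its frequency and its own generation. A control center is a controller with $\kappa_j=0$ that leaves its input unused. The assumption covers DAPI, gather-and-broadcast control and single-area automatic generation control.

\subsection{The Majority Law}
\begin{theorem}\label{thm:majority}
Under Assumption~\ref{as:freq}, an optimal delay independent stable scheme exists if and only if $\max_j\kappa_j>1/2$.
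\end{theorem}
The proof is in Appendix~G. The threshold comes from the function
\begin{equation}\label{eq:poly}
\kappa(\phi)=\sum_j\kappa_je^{i\phi_j},\qquad\phi\in\mathbb R^n .
\end{equation}
It has a zero exactly when segments of lengths $\kappa_j$ can form a closed polygon, that is, when $\max_j\kappa_j\le1/2$. At a zero, the generators can oscillate with phases $\phi_j$ without moving the frequency. Each then sees what it would see during an optimal response to an oscillating demand.

\begin{remark}
The obstruction persists if all loads but one are metered, since we may vary only the unmetered load. It is also expensive to avoid. A delay independent scheme that restores the frequency realizes some real shares $\kappa_j$ of that load, with sum one. The necessity proof uses only the absence of zeros of \eqref{eq:poly}, which forces some $|\kappa_j|>1/2$. For $n$ generators with equal costs in \eqref{eq:ogr}, the cost is then more than $n/4$ times the optimum.
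\end{remark}

\subsection{Instability Under Bounded Periodic Delays}
Theorem~\ref{thm:majority} would be compatible with a mild failure, such as slow decay under unbounded delays. We now show that the failure is an exponential instability.

Fix $\delta$. A \emph{pattern} $\theta=(\theta_e)$ is a family of real $2\pi$-periodic functions with Lipschitz constants at most $\delta/2$. On $2\pi$-periodic $L^2$ signals define $\mathcal M_\theta=M_0D_\theta$. Let $J_K$ be the Fej\'er operator, which multiplies the harmonic $e^{ik\sigma}$ by $\max(1-|k|/K,0)$. It is an average of translations. Let $\mathcal A$ be the smallest set that contains all $\mathcal M_\theta$ and $\mathcal M_\theta J_K$ and is closed under products and convex combinations.

\begin{lemma}[Averaging]\label{lem:trace}
Suppose that $F$ is Hurwitz and that no periodic $\delta$-slow delays admit a growing solution. Then $\rho(WJ_K)\le1$ for all $W\in\mathcal A$ and all $K$.
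\end{lemma}
Appendix~H gives the proof.

\begin{theorem}\label{thm:unstable}
Let Assumption~\ref{as:freq} hold with $\max_j\kappa_j<1/2$. Consider any optimal scheme whose undelayed closed loop is exponentially stable. For every $\delta>0$ there are periodic $\delta$-slow delays that admit a growing solution. If the closed loop is the linearization of a $C^2$ system, then the equilibrium of that system is Lyapunov unstable for the same delays.
\end{theorem}
See Appendix~I for the proof. The idea is that a small modulation of the delays amplifies the oscillation described after \eqref{eq:poly}, at the price of creating higher harmonics. These harmonics do move the frequency, so the controller removes them, and the amplification can be repeated. The destabilizing delays may be large, so there is no conflict with delay dependent stability results.

\section{Examples}\label{sec:ex}
\subsection*{Example 1}
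The five-bus network of \cite{source} has three generators with $q=(2.4,4,3.4)$. For problem \eqref{eq:ogr} this gives $\kappa\approx(0.434,0.260,0.306)$. By Theorem~\ref{thm:unstable}, every stabilizing optimal frequency feedback scheme is destabilized by arbitrarily slow periodic delays, whatever its gains, order and graph. With $q_2,q_3$ unchanged, a delay independent scheme in which generator~1 holds the majority exists exactly when $q_1<68/37$. With demand measurements, such a scheme exists for all costs by Remark~\ref{rm:meter}.

\subsection*{Example 2}
In the same network, suppose that controller~1 also measures the output of generator~2 without delay, and that no load is metered. In steady state it then knows $\omega$ and $u_1+u_2$. Take
\[
Q_1=\gamma\omega^2-\tfrac12(u_1+u_2)^2,\qquad Q_2=u_2^2,\qquad Q_3=u_3^2 .
\]
On the part of $\mathcal W_0$ where $\omega=0$, the sum is $u_2^2+u_3^2/2$, which is positive definite there. By (F1) the sum is positive definite on $\mathcal W_0$ for large $\gamma$. At the optimal steady state for unit demand it is about $-0.079$. One additional sensor therefore makes delay independent optimal control possible.

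\section{Conclusion}\label{sec:con}
For linear time-invariant schemes and slowly varying delays, a separating scattering transformation is both necessary and sufficient for delay independent optimal control. Whether one exists depends only on what each controller measures in steady state. Measuring the demand always suffices. Measuring the frequency suffices only when one generator supplies most of the marginal demand, and strictly below that threshold every stabilizing optimal scheme can be made exponentially unstable.

\section*{Appendix}

\subsection*{A. Proof of Lemma~\ref{lem:forms}}
Given a separating transformation, take $Q_j=|a_j|^2-|b_j|^2$.

Conversely, subtract $\varepsilon|w_j|^2$ from each $Q_j$, with $\varepsilon$ so small that $Q$ stays positive definite on $\mathcal W_0$. Now $Q$ is negative definite on $\mathcal W_*$, each $Q_j$ has at least $\dim y_j$ negative eigenvalues, and $Q$ has at least $\dim u$ positive ones. Counting dimensions shows that $Q_j$ has exactly $\dim u_j$ positive and $\dim y_j$ negative eigenvalues. Hence $Q_j=|a_j|^2-|b_j|^2$ for a scattering transformation, and \eqref{eq:sep} holds. \qed

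\subsection*{B. Proof of Lemma~\ref{lem:const}}
Let $\chi(s,z)=\det(sI-F-zHC)$. We claim that $\chi(i\nu,z)\ne0$ for real $\nu$ and $|z|<1$.

Suppose that there is a zero with $\nu=\nu_0$. The polynomial $\chi(i\nu_0,\cdot)$ is nonzero at $z=1$. By Hurwitz's theorem, $\chi(i\nu,\cdot)$ has a zero in the open unit disc for all $\nu$ near $\nu_0$. Choose such a $\nu\ne0$ with $\chi(i\nu,0)\ne0$, and write the zero as $e^{-\lambda_0}$, where $\re\lambda_0>0$. Give all links the delay $\tau=2\pi N/|\nu|$, with $N$ an integer. At $s=i\nu+\lambda/\tau$ the characteristic function equals $\chi(i\nu+\lambda/\tau,e^{-\lambda})$. As $N\to\infty$ it converges locally uniformly to $\chi(i\nu,e^{-\lambda})$, so it has a zero near $\lambda_0$. This gives a growing solution, and the claim follows.

As $z$ moves from $1$ to $0$, no eigenvalue of $F+zHC$ meets the imaginary axis, so $F$ is Hurwitz. Finally, $\chi(0,z)=\det(-F)\det(I-zM_0)$ gives $\rho(M_0)\le1$. \qed

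\subsection*{C. Proof of Lemma~\ref{lem:tower}}
We first allow $\theta_e$ to be a step function with values in $2\pi\mathbb Q$, and reduce the error repeatedly, starting from $\Phi=I$ and $\theta=0$. Put
\[
\Gamma_e(\sigma)=\Phi(\sigma-\theta_e(\sigma))^*U_e\Phi(\sigma).
\]
The left side of \eqref{eq:tower} is $\mathcal E=\sum_e\langle|I-\Gamma_e|^2\rangle$.

\textbf{A direction of descent:} For a unit vector $q\in\mathbb C^k$ let $R_q(\alpha)=I+(e^{i\alpha}-1)qq^*$. For unitary $\Gamma$,
\[
|I-\Gamma|^2-\min_\alpha|R_q(\alpha)-\Gamma|^2=2\big(|q^*\Gamma q|-\re q^*\Gamma q\big).
\]
The right side is continuous and nonnegative. It is positive when $q$ is an eigenvector of $\Gamma$ with eigenvalue different from $1$. Its average over the unit sphere is therefore a continuous function of $\Gamma$ that is positive for $\Gamma\ne I$. By compactness this average is at least $c(|I-\Gamma|^2-\varepsilon/(2\ell))$, where $\ell$ is the number of links and $c>0$ depends only on $k,\ell,\varepsilon$.

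If $\mathcal E>\varepsilon$, we can thus find one vector $q$ and periodic step functions $\alpha_e\ge0$, with values in $2\pi\mathbb Q$, such that
\[
\sum_e\langle|R_q(-\alpha_e)-\Gamma_e|^2\rangle\le\mathcal E-c\varepsilon/3 .
\]

\textbf{Realizing the descent:} Choose a large integer $N$ such that all $N\theta_e$ take values in $2\pi\mathbb Z$, and set
\[
\Phi^{\rm new}(\sigma)=\Phi(\sigma)R_q(N\sigma),\qquad
\theta_e^{\rm new}=\theta_e+\alpha_e/N .
\]
Since $\Phi$ is smooth and $R_q$ is a one-parameter group,
\[
\Gamma_e^{\rm new}=R_q(-N\sigma)\,R_q(\alpha_e)\Gamma_e\,R_q(N\sigma)+O(1/N)
\]
uniformly in $\sigma$. Hence $|I-\Gamma_e^{\rm new}|=|R_q(-\alpha_e)-\Gamma_e|+O(1/N)$. For large $N$ the error falls by at least $c\varepsilon/4$. After finitely many steps we have $\mathcal E\le\varepsilon$ and $\theta_e=\sum_{h\ge1}\alpha_e^{(h)}/N_h$.

\textbf{Smoothing:} At step $h$, before choosing $N_h$, choose smooth periodic functions $\tilde\alpha_e^{(h)}\ge0$ that differ from $\alpha_e^{(h)}$ on at most a fraction $2^{-h}\varepsilon/(4k\ell)$ of the period. Require also that $\tilde\alpha_e^{(h)}/N_h$ have Lipschitz constant at most $2^{-h}\delta$. The delays $\sum_h\tilde\alpha_e^{(h)}/N_h$ are then $\delta$-slow. Each integrand in \eqref{eq:tower} is at most $4k$, so using these delays adds at most $\varepsilon$ to the error. \qed

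\subsection*{D. Proof of Lemma~\ref{lem:link}}
Stability for zero delays shows that $F+HC$ is Hurwitz. A growing solution for constant delays, multiplied by a smooth cutoff equal to $0$ for $t\le0$ and $1$ for $t\ge1$, would solve \eqref{eq:loop} with compactly supported $v$. Thus there is none, and Lemma~\ref{lem:const} applies.

Suppose that some Hermitian $P=\diag(P_e)$ satisfies $Y:=P-M_0^*PM_0>0$. Then $M_0$ has no eigenvalue of modulus one, so $\rho(M_0)<1$ and $P=\sum_{h\ge0}(M_0^*)^hYM_0^h>0$. The real part of $P$ has the required properties.

Suppose now that there is no such $P$. We use the usual duality for scaled gains. The matrices $P-M_0^*PM_0$ form a real subspace that misses the positive definite cone, so some nonzero matrix $RR^*$ is orthogonal to all of them. Put $Z=M_0R$, and let $R_e,Z_e$ be the block rows. Orthogonality says that $R_eR_e^*=Z_eZ_e^*$ for every $e$. Hence $Z\ne0$, and $R_e=Z_eU_e$ for unitary matrices $U_e$.

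Let $\delta$ be as in Definition~\ref{def:di}, and take $\Phi,\theta$ from Lemma~\ref{lem:tower}. For a coordinate vector $x_0$ and $\Omega>0$ put
\[
\xi(t)=-F^{-1}HR\,\Phi(\Omega t)x_0,\qquad\tau_e(t)=\theta_e(\Omega t)/\Omega .
\]
These delays are $\delta$-slow, $C\xi=Z\Phi(\Omega t)x_0$, and \eqref{eq:loop} holds with
\[
v=\dot\xi+H\Big(Z_e\big[U_e\Phi(\Omega t)-\Phi(\Omega t-\theta_e(\Omega t))\big]x_0\Big)_e .
\]
Summed over the coordinate vectors, the mean square of $\xi$ is $|F^{-1}HR|^2>0$. That of $v$ is as small as we wish if first $\varepsilon$ and then $\Omega$ is small. For some $x_0$ the ratio of the two mean squares is therefore arbitrarily small. Multiplying $\xi$ by a smooth cutoff that equals one on many periods adds an error of bounded energy. After normalization we obtain, for every $N$, bounded $\delta$-slow delays and a compactly supported solution with $\|\xi_N\|=1$ and $\|v_N\|\le2^{-N}$.

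Choose a compact interval $I_N$ that contains the support of $\xi_N$, and at whose right end every $t-\tau_e(t)$ has passed this support. Translate the intervals into $(0,\infty)$, so far apart that their delays can be joined by linear pieces of slope at most $\delta$. This defines one family of $\delta$-slow delays. Since $t-\tau_e(t)$ is increasing and at most $t$, every translated pair $(\xi_N,v_N)$ is a solution for this family, supported in its own interval. Their sum has $v\in L^2$ and $\xi\notin L^2$, a contradiction. \qed

\subsection*{E. Proof of Theorem~\ref{thm:main}}
Clearly (iii) implies (i).

\textbf{Necessity, (i) implies (ii):} Take $P$ from Lemma~\ref{lem:link}. Let $\mathcal N_j$ be the space of vectors $\zeta_j=(z_j,u_j,y_j,r^j,m^j)$ that satisfy \eqref{eq:ctrl} with $\dot z_j=0$, and write $w_j(\zeta_j)=(u_j,y_j)$. The power that controller $j$ absorbs from its links is
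\[
V_j(\zeta_j)=\sum_{e\text{ into }j}r_e^TP_er_e-\sum_{e\text{ out of }j}m_e^TP_em_e .
\]
If $\zeta\in\prod_j\mathcal N_j$ and $w(\zeta)\in\mathcal W_0$, then $\zeta$ is a steady state of the system with its links cut and with input $r$. Thus $\xi=-F^{-1}Hr$, $m=M_0r$, and
\[
\sum_jV_j(\zeta_j)=r^T(P-M_0^TPM_0)r .
\]
This is positive unless $r=0$, in which case $\zeta=0$. By (F1), for large $\gamma$ the form
\begin{equation}\label{eq:joint}
\sum_j\Big(V_j(\zeta_j)+\gamma|w_j-w_j(\zeta_j)|^2\Big)
\end{equation}
is positive definite in $(w,\zeta)\in\mathcal W_0\times\prod_j\mathcal N_j$. Setting $w=0$ shows that each summand is strictly convex in $\zeta_j$. Therefore
\[
Q_j(w_j)=\min_{\zeta_j\in\mathcal N_j}\Big(V_j(\zeta_j)+\gamma|w_j-w_j(\zeta_j)|^2\Big)
\]
is a quadratic form, and $Q_j(w_j(\zeta_j))\le V_j(\zeta_j)$. We check the three conditions of Lemma~\ref{lem:forms}.

First, $Q$ is positive definite on $\mathcal W_0$ by \eqref{eq:joint}.

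Second, every $w\in\mathcal W_*$ comes from a closed-loop equilibrium, because the scheme is optimal. There $r=m$, so $Q(w)\le\sum_jV_j=0$.

Third, let $\mathcal N_j^0$ be the part of $\mathcal N_j$ where $r^j=0$. Counting the equations in \eqref{eq:ctrl} gives $\dim\mathcal N_j^0\ge\dim y_j$. On this subspace $V_j\le0$. The map $\zeta_j\mapsto w_j(\zeta_j)$ is injective there, since by \eqref{eq:joint} $V_j$ is positive definite on its kernel. Hence $Q_j\le0$ on a subspace of dimension $\dim y_j$. Lemma~\ref{lem:forms} now gives (ii).

\textbf{Sufficiency, (ii) implies (iii):} Give controller $j$ the integrator
\[
\dot\eta_j=a_j(w_j)-\hat a_j,
\]
where $\hat a_j$ is a reference. Regard $u_j$ and $\eta_j$ as the input and output of station $j$. For the feedback $u=0$, the eigenvalues are those of $A$ and zero. For the feedback $u=\eta$, zero is not an eigenvalue: a null vector gives $w\in\mathcal W_0$ with $a=0$, so $w=0$ by \eqref{eq:sep}, and then $\eta=0$ and $x=0$. All fixed modes are thus stable. By (F2) there are local compensators from $\eta_j$ to $u_j$ that stabilize the system.

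Let $G(s)$ be the resulting transfer matrix from $\hat a$ to $b$. In steady state $a=\hat a$, so $\|G(0)\|<1$ by \eqref{eq:sep}. Since $G$ is bounded and continuous on the imaginary axis, $\varepsilon G(s)/(s+\varepsilon)$ has $H_\infty$ norm less than one for small $\varepsilon$.

By the second inequality in \eqref{eq:sep}, the rule $\Theta b(w)=a(w)$, $w\in\mathcal W_*$, defines a linear map on $b(\mathcal W_*)$. Extend it by zero on the orthogonal complement. Then $\|\Theta\|<1$.

Relay every $b_j$ along a simple directed path to controller~1. This controller applies $\Theta$ and relays block $j$ of the result along a simple path to controller $j$, which passes it through $\varepsilon/(s+\varepsilon)$ to obtain $\hat a_j$. Every signal is filtered by $1/(s+1)$ before it is sent and after it is received. This scheme has the form \eqref{eq:ctrl}.

Each of the two relay stages is block diagonal, with $L^2$ gain at most $(1-\delta)^{-n/2}$. The loop gain is at most $(1-\delta)^{-n}\|\Theta\|$, which is less than one for small $\delta$. All blocks are causal and internally stable, so the small-gain theorem bounds the gain from $v$ to $\xi$ uniformly over the delays.

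In particular the undelayed loop is stable and has an equilibrium for each $d$. At this equilibrium $a(w)=\Theta b(w)$. The optimal steady state $w^*$ for the same $d$ satisfies the same relation. Hence $w-w^*\in\mathcal W_0$ has $|a|\le|b|$, and \eqref{eq:sep} gives $w=w^*$. \qed

\subsection*{F. Proof of Corollary~\ref{cor:nl}}
The optimal steady states near zero form a manifold with tangent space $\mathcal W_*$. Let $\Pi_b$ be the orthogonal projection onto $b(\mathcal W_*)$. The restriction of $w\mapsto\Pi_bb(w)$ to the manifold has a local inverse $\Psi$. In the scheme above, replace $\Theta$ by $a\circ\Psi\circ\Pi_b$. This map has derivative $\Theta$ at zero and sends $b(w^*(d))$ to $a(w^*(d))$.

The linear local loops have a steady state with any prescribed $u$, so the compensators do too. For small $d$ there is therefore an equilibrium near the origin with $w=w^*(d)$.

Given $\varepsilon'>0$, the deviation from this equilibrium obeys \eqref{eq:loop} with $|v(t)|\le\varepsilon'|\xi(t)|$, as long as $d$ and $\xi(t)$ are small. Let $c_0$ be the supremum norm of the initial data on $[-\max_e\tau_e(0),0]$. Subtracting these data, continued as $\xi(0)e^{-t}$ for $t>0$, gives a solution from rest with an additional disturbance of $L^2$ norm $O(c_0)$. If $\varepsilon'$ is below the reciprocal of the gain in (iii), causality shows that $\xi$ and $\dot\xi$ have $L^2(0,T)$ norms $O(c_0)$, uniformly in $T$, as long as $\xi$ stays small. Since $|\xi(T)|^2\le|\xi(0)|^2+2\|\xi\|\,\|\dot\xi\|$, the solution remains $O(c_0)$ for all time when $c_0$ is small. It tends to zero because $\xi,\dot\xi\in L^2$. \qed

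\subsection*{G. Proof of Theorem~\ref{thm:majority}}
We apply Theorem~\ref{thm:main} and Lemma~\ref{lem:forms}.

Suppose that $\max_j\kappa_j\le1/2$, and choose $\phi$ with $\kappa(\phi)=0$. The optimal steady state for unit total demand is $w_j^*=(\kappa_j,g_j\kappa_j)$. By \eqref{eq:freq}, the vectors $w'=(w_j^*\cos\phi_j)_j$ and $w''=(w_j^*\sin\phi_j)_j$ belong to $\mathcal W_0$, and they are not both zero. Forms as in Lemma~\ref{lem:forms} would give
\[
0<Q(w')+Q(w'')=Q(w^*)\le0 .
\]

Suppose instead that $\kappa_1>1/2$. For $j>1$ choose $t_j>\kappa_j$ with $t=\sum_{j>1}t_j<\kappa_1$. Since $h_1\ne0$, the steady-state frequency is a linear function $\omega(w_1)$. Put
\[
Q_1=\gamma\,\omega(w_1)^2-u_1^2/\kappa_1,\qquad Q_j=u_j^2/t_j\quad(j>1).
\]
Each form is nonpositive on a hyperplane, and $Q(w^*)\le t-\kappa_1<0$. On the part of $\mathcal W_0$ where $\omega=0$ we have
\[
u_1^2=\Big(\sum_{j>1}u_j\Big)^2\le t\sum_{j>1}u_j^2/t_j,
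\]
so $Q$ is positive definite there. By (F1) it is positive definite on $\mathcal W_0$ for large $\gamma$. \qed

\subsection*{H. Proof of Lemma~\ref{lem:trace}}
Write $M(\partial)$ for convolution with the impulse response of $M(s)$, and put $\mathcal L_\tau=M(\partial)D_\tau$. If $\tau$ is $\delta$-slow with period $T\ge1$, then $\mathcal L_\tau$ acts on $L^2(\mathbb R/T\mathbb Z)$. Since $M$ is stable and strictly proper,
\begin{equation}\label{eq:hs}
\|\mathcal L_\tau\|_{\rm HS}^2\le\frac1{1-\delta}\sum_{k\in\mathbb Z}|M(2\pi ik/T)|^2\le cT,
\end{equation}
where $c$ does not depend on $\tau$ or $T$.

\textbf{One family of delays:} We claim that $\rho(\mathcal L_\tau)\le1$. Put $\mathcal L_\tau(s)=M(s+\partial)\diag(e^{-s\tau_e})D_\tau$, which is analytic near $s=0$ in the Hilbert--Schmidt norm. For $T$-periodic $f$, the signal $m=e^{st}f$ with $\re s>0$ gives a solution for the delays $\tau+NT$ if $f=e^{-sNT}\mathcal L_\tau(s)f$. As the integer $N$ tends to infinity,
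\[
{\det}_2\big(I-e^{-z}\mathcal L_\tau(z/(NT))\big)\to{\det}_2\big(I-e^{-z}\mathcal L_\tau\big)
\]
locally uniformly in $z$. If $\rho(\mathcal L_\tau)>1$, the limit has an isolated zero with $\re z>0$. Hurwitz's theorem then gives a growing solution, contrary to the hypothesis. By (F3) and \eqref{eq:hs},
\begin{equation}\label{eq:tr1}
|\tr\mathcal L_\tau^L|\le cT\qquad(L\ge2).
\end{equation}

\textbf{Products of patterns:} We next show that, on $L^2(\mathbb R/2\pi\mathbb Z)$,
\begin{equation}\label{eq:tr2}
|\tr(\mathcal L_{\theta^L}\cdots\mathcal L_{\theta^1})|\le c'L\qquad(L\ge2),
\end{equation}
where $c'$ does not depend on $L$ or on the patterns. Adding multiples of $2\pi$, we may assume that all patterns take values in $[0,3\pi]$.

By a change of variables, each $\mathcal L_{\theta^l}$ is an integral operator on the real line. Its kernel vanishes for $t'>t$ and is bounded by $c_1e^{-2\alpha(t-t')}$, with $c_1,\alpha>0$ independent of the pattern. The kernel $\mathcal K$ of the product is therefore causal and bounded by $c_2^Le^{-\alpha(t-t')}$. The trace in \eqref{eq:tr2} equals $\sum_{h\ge0}\gamma_h$, where
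\[
\gamma_h=\int_0^{2\pi}\tr\mathcal K(t,t-2\pi h)\,dt,\qquad|\gamma_h|\le c_3^Le^{-2\pi\alpha h}.
\]
By Fubini's theorem and periodicity, $\gamma_h$ is unchanged by a cyclic permutation of the patterns.

Fix $h$, let $N>h$ be large, and divide a period $T=2\pi NL$ into $L$ consecutive blocks of length $2\pi N$. Put $\tau=\theta^1+2\pi(N-h)$ on the first block and $\tau=\theta^l+2\pi N$ on block $l>1$. Interpolate near the ends of the blocks, over intervals whose lengths do not depend on $N$, so that $\tau$ is $\delta$-slow. This is possible because patterns use only half of the allowed slope. The kernel of $\mathcal L_\tau$ is bounded by a multiple of $e^{-2\alpha|t-t'-2\pi N|}$, uniformly in $N$.

The trace of $\mathcal L_\tau^L$ is an integral over chains of $L$ steps that close modulo $T$. Consider a chain that starts at distance at least $\sqrt N$ from the ends of a block. Up to a contribution that is exponentially small in $\sqrt N$, it moves back by one block at each step and avoids the interpolation intervals. The added constants account for a total lag $T-2\pi h$, so the chain closes when the remaining lag is $2\pi h$. Each interval of length $2\pi$ of such starting points thus contributes $\gamma_h$, up to that error. The other starting points contribute $O(\sqrt N)$ in total. Hence
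\[
\tr\mathcal L_\tau^L=NL\gamma_h+O(\sqrt N).
\]
Letting $N\to\infty$ in \eqref{eq:tr1} gives $|\gamma_h|\le2\pi c$. Summing $\min(2\pi c,\,c_3^Le^{-2\pi\alpha h})$ over $h$ proves \eqref{eq:tr2}.

\textbf{Averages and the static limit:} The hypothesis is unchanged by a rescaling of time. Thus \eqref{eq:tr2} holds with $M(\Omega\partial)$ in place of $M(\partial)$ for every $\Omega>0$, with a constant depending on $\Omega$. Fix an expression for $W\in\mathcal A$, and let $W_\Omega$ be the same expression with $M(\Omega\partial)$ in place of $M_0$.

The operator $J_K$ is an average of translations, and a translation on the right of $D_\theta$ adds a constant to $\theta$. So $(W_\Omega J_K)^L$ is an average of products as in \eqref{eq:tr2}, of lengths between $L$ and a fixed multiple of $L$. Its trace is $O(L)$. The series in (F3) then converges for $|z|<1$, which gives $\rho(W_\Omega J_K)\le1$.

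As $\Omega\to0$, the operators $M(\Omega\partial)$ are uniformly bounded and converge strongly to $M_0$. The nonzero eigenvalues of $W_\Omega J_K$ are those of $J_KW_\Omega$ on the finite-dimensional range of $J_K$. These matrices converge, and so $\rho(WJ_K)\le1$. \qed

\subsection*{I. Proof of Theorem~\ref{thm:unstable}}
Suppose that no periodic $\delta$-slow delays admit a growing solution. Then $F$ is Hurwitz by Lemma~\ref{lem:const}, and Lemma~\ref{lem:trace} applies. We construct an element of $\mathcal A$ that violates its conclusion. Throughout, $e=(l,j)$.

\textbf{Constant patterns:} For $\phi\in\mathbb R^n$ put
\[
M_\phi=M_0\diag\big(e^{i(\phi_j-\phi_l)}I\big),\qquad\Delta(\phi)=\det(I-M_\phi).
\]
The constant pattern $\theta_e=\phi_l-\phi_j$ gives an operator that acts on harmonic $k$ as $M_{k\phi}$. Lemma~\ref{lem:trace}, with $K\to\infty$, shows that $\rho(M_\phi)\le1$ for all $\phi$. Stability of the undelayed loop gives $\Delta(0)\ne0$.

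Let $\zeta_j^*$ be the equilibrium values of the variables of controller $j$ for unit total demand, and let $m_e^*$ be the corresponding messages. If $\kappa(\phi)=0$, then by \eqref{eq:freq} the vectors $e^{i\phi_j}\zeta_j^*$ form a steady state with $d=0$ and with the links cut. It has $r_e=e^{i\phi_j}m_e^*$ and $m_e=e^{i\phi_l}m_e^*$. Therefore
\begin{equation}\label{eq:fixed}
\kappa(\phi)=0\ \Longrightarrow\ M_\phi\ \text{fixes}\ (e^{i\phi_l}m_e^*)_e .
\end{equation}
This steady state is nonzero and $F$ is invertible, so $m^*\ne0$.

\textbf{Factorization of $\Delta$:} Up to a nonzero constant, $\Delta(\phi)$ is the determinant of the steady-state equations with $d=0$ and link equations $r_e=e^{i(\phi_j-\phi_l)}m_e$. Eliminate $x$ and $y$ using \eqref{eq:freq}, and assign each link equation to its receiver. Write the variables of controller $j$ as $e^{i\phi_j}$ times new variables, and multiply its equations by $e^{-i\phi_j}$. This is a similarity, after which the phases occur only in the coupling through $\omega$. The matrix becomes
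\[
A_c+\Big(\sum_je^{-i\phi_j}f_j\Big)\Big(\sum_je^{i\phi_j}o_j\Big)^T ,
\]
where $A_c$ and $f_j$ are real and constant, and $o_j^T$ selects $u_j$.

The optimal equilibrium has $\omega=0$, so $A_c\zeta^*=0$. Hence $\det A_c=0$, and the adjugate of $A_c$ is $\zeta^*\lambda^T$ for some real vector $\lambda$. The determinant formula for a rank one update yields
\begin{equation}\label{eq:fact}
\Delta(\phi)=\kappa(\phi)\sum_jt_je^{-i\phi_j},\qquad t_j\in\mathbb R .
\end{equation}

Where $\Delta\ne0$, the eigenvalues of $I-M_\phi$ have positive real parts. The sum of their principal arguments is a continuous argument of $\Delta$. So $\Delta$ has winding number zero along every loop that avoids its zeros. At a closed polygon with two nonparallel sides, $\kappa$ has a surjective derivative, and therefore winds once along a suitable small loop. The second factor in \eqref{eq:fact} must vanish at every such polygon.

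\textbf{Choice of polygon:} Put each controller with $\kappa_j>0$ in its own group, and attach the other controllers to any groups. There are at least three groups. While there are more than three, merge the two lightest, unless there are four groups of weight $1/4$. All weights stay below $1/2$. From now on $\phi$ is constant on groups, and $\kappa_g,t_g$ denote sums over group $g$.

If there are three groups, choose $\phi$ so that they form a nondegenerate triangle. The real solutions of $\sum_gt_ge^{-i\phi_g}=0$ form a line, which contains $(\kappa_g)$. Thus $(t_g)$ is proportional to $(\kappa_g)$. The three numbers $e^{2i\phi_g}$ are distinct and $\kappa(-\phi)=\kappa(\phi)=0$, so a Vandermonde determinant gives $\kappa(3\phi)\ne0$. Set $k_1=k_2=1$.

If there are four groups of weight $1/4$, the rhombi $(0,\pi,\alpha,\alpha+\pi)$ and their permutations show that all $t_g$ are equal. Choose $\phi=(0,\pi/2,\pi/3,5\pi/6)$, for which $\kappa(k\phi)=(1+e^{ik\pi/2})(1+e^{ik\pi/3})/4$. Set $k_1=2$ and $k_2=3$.

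In both cases
\begin{equation}\label{eq:sq}
\Delta(k\phi)=\Delta(0)|\kappa(k\phi)|^2\qquad(k\in\mathbb Z).
\end{equation}
The symmetric set $\mathcal R=\{k\in\mathbb Z:\kappa(k\phi)=0\}$ contains $k_1$ and $k_2$, but neither $2k_1+k_2$ nor $k_1+2k_2$.

\textbf{Amplification of scalar signals:} Put $p=k_1+k_2$ and $\chi_k(\sigma)=e^{ik\sigma}$. Let $\Pi$ be the orthogonal projection onto the harmonics in $\mathcal R$, and let
\[
(U_\alpha f)(\sigma)=f(\sigma+\alpha\sin p\sigma).
\]
For $0\le\alpha<1/p$ we have $\|U_\alpha\|\le(1-\alpha p)^{-1/2}$, and for fixed $k$,
\[
U_\alpha\chi_k=\chi_k+\tfrac{\alpha k}2(\chi_{k+p}-\chi_{k-p})+O(\alpha^2).
\]
On $\mathcal F=\operatorname{span}(\chi_{k_1},\chi_{-k_2})$ this gives $\Pi U_\alpha=e^{\alpha V}+O(\alpha^2)$, where
\[
V\chi_{k_1}=-\tfrac{k_1}2\chi_{-k_2},\qquad V\chi_{-k_2}=-\tfrac{k_2}2\chi_{k_1}.
\]
For fixed $t$, the first $L$ powers of $\Pi U_{t/L}$ are bounded uniformly for large $L$. A telescoping sum then shows that $(\Pi U_{t/L})^L\to e^{tV}$ on $\mathcal F$.

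On $\mathcal F$ we have $J_p=\diag(k_2/p,k_1/p)$, so $\tr(J_pe^{tV})=\cosh(t\sqrt{k_1k_2}/2)$. Fix $t$ so that this exceeds $2$. Then $\rho(J_pe^{tV})>1$.

The restrictions of $J_p(\Pi U_{t/L})^L$ to the range of $J_p$ form a bounded sequence of matrices. Every limit point agrees with $J_pe^{tV}$ on $\mathcal F$, and so has spectral radius greater than one. Fix a large $L$ for which the spectral radius exceeds one and $\alpha=t/L$ satisfies $\alpha p\le\delta/2$. Since $\|J_K\|\le1$ and $J_K\to I$ strongly, we can then fix $K$, a nonzero $f_0$ in the range of $J_p$, and $\mu$ such that
\begin{equation}\label{eq:eig}
J_p(\Pi J_KU_\alpha)^Lf_0=\mu f_0,\qquad|\mu|>1 .
\end{equation}

\textbf{Transfer to the network:} Embed scalar signals among messages by $(\iota f)_e(\sigma)=m_e^*f(\sigma+\phi_l)$. This map is injective and commutes with the Fej\'er operators. Let $\mathcal M$ be the operator of the constant pattern $\phi_l-\phi_j$, and let $\mathcal M'$ be that of the pattern
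\[
\theta_e(\sigma)=\phi_l-\phi_j-\alpha\sin p(\sigma+\phi_j).
\]
Substitution gives $\mathcal M'\iota=\mathcal M\iota U_\alpha$. Define
\[
Y_N=\mathcal M\Big(\frac{I+\mathcal M}2\Big)^NJ_K\mathcal M'\in\mathcal A .
\]
The power in this expression acts on finitely many harmonics, through the matrices $(I+M_{k\phi})/2$. Their spectral radii are at most one, so $\|Y_N\|$ grows at most polynomially in $N$.

If $k\in\mathcal R$, then $\mathcal M\iota\chi_k=\iota\chi_k$ by \eqref{eq:fixed}. If $k\notin\mathcal R$, then $1$ is not an eigenvalue of $M_{k\phi}$ by \eqref{eq:sq}, and hence $\rho((I+M_{k\phi})/2)<1$. It follows that $\|Y_N\iota-\iota\Pi J_KU_\alpha\|$ tends to zero exponentially. By \eqref{eq:eig} and a telescoping sum, so does $\|(\mu I-J_pY_N^L)\iota f_0\|$.

On the finite-dimensional range of $J_p$, the matrix $\mu I-J_pY_N^L$ thus has one exponentially small singular value, while the others grow at most polynomially. Its determinant tends to zero. By Lemma~\ref{lem:trace}, however, all its eigenvalues have modulus at least $|\mu|-1$. This contradiction proves the first assertion.

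For a $C^2$ system with the resulting periodic delays, the period map on the space of continuous initial histories is $C^2$ near the equilibrium. The growing solution gives an eigenvalue of its derivative outside the unit circle, and (F4) proves the second assertion. \qed

\begin{thebibliography}{99}
\bibitem{zhao} C. Zhao, E. Mallada, and F. D\"orfler, ``Distributed frequency control for stability and economic dispatch in power networks,'' in \emph{Proc. Amer. Control Conf.}, 2015.
\bibitem{simpson} J. W. Simpson-Porco, ``On stability of distributed-averaging proportional-integral frequency control in power systems,'' arXiv:2003.04461, 2020.
\bibitem{gather} F. D\"orfler and S. Grammatico, ``Gather-and-broadcast frequency control in power systems,'' \emph{Automatica}, vol. 79, 2017.
\bibitem{mallada} E. Mallada, C. Zhao, and S. Low, ``Optimal load-side control for frequency regulation in smart grids,'' \emph{IEEE Trans. Autom. Control}, vol. 62, 2017.
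\bibitem{kasis} A. Kasis, N. Monshizadeh, E. Devane, and I. Lestas, ``Stability and optimality of distributed secondary frequency control schemes in power networks,'' \emph{IEEE Trans. Smart Grid}, vol. 10, 2019.
\bibitem{zhang} X. Zhang and A. Papachristodoulou, ``Redesigning generation control in power systems: Methodology, stability and delay robustness,'' in \emph{Proc. IEEE Conf. Decision Control}, 2014.
\bibitem{koerts} F. Koerts, A. van der Schaft, and C. De Persis, ``Secondary frequency control in power systems with arbitrary communication delays,'' \emph{SIAM J. Control Optim.}, vol. 59, 2021.
\bibitem{source} M. Li, J. Watson, and I. Lestas, ``Distributed optimal secondary frequency control in power networks with delay independent stability,'' arXiv:2208.09687, 2022.
\bibitem{anderson} R. J. Anderson and M. W. Spong, ``Bilateral control of teleoperators with time delay,'' \emph{IEEE Trans. Autom. Control}, vol. 34, 1989.
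\bibitem{schiffer} J. Schiffer, F. D\"orfler, and E. Fridman, ``Robustness of distributed averaging control in power systems: Time delays \& dynamic communication topology,'' \emph{Automatica}, vol. 80, pp. 261--271, 2017.
\bibitem{alghamdi} S. Alghamdi, J. Schiffer, and E. Fridman, ``Conditions for delay-robust consensus-based frequency control in power systems with second-order turbine-governor dynamics,'' in \emph{Proc. IEEE Conf. Decision Control}, 2018, pp. 786--793.
\bibitem{hirche} S. Hirche, T. Matiakis, and M. Buss, ``A distributed controller approach for delay-independent stability of networked control systems,'' \emph{Automatica}, vol. 45, 2009.
\bibitem{iwasaki} T. Iwasaki and S. Hara, ``Well-posedness of feedback systems: Insights into exact robustness analysis and approximate computations,'' \emph{IEEE Trans. Autom. Control}, vol. 43, 1998.
\bibitem{poolla} K. Poolla and A. Tikku, ``Robust performance against time-varying structured perturbations,'' \emph{IEEE Trans. Autom. Control}, vol. 40, 1995.
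\bibitem{langbort} C. Langbort, R. S. Chandra, and R. D'Andrea, ``Distributed control design for systems interconnected over an arbitrary graph,'' \emph{IEEE Trans. Autom. Control}, vol. 49, 2004.
\bibitem{louisell} J. Louisell, ``Delay differential systems with time-varying delay: New directions for stability theory,'' \emph{Kybernetika}, vol. 37, 2001.
\bibitem{wang} S.-H. Wang and E. J. Davison, ``On the stabilization of decentralized control systems,'' \emph{IEEE Trans. Autom. Control}, vol. 18, 1973.
\bibitem{simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. Amer. Math. Soc., 2005.
\bibitem{henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}. Springer, 1981.
\bibitem{chen} J. Chen and H. A. Latchman, ``Frequency sweeping tests for stability independent of delay,'' \emph{IEEE Trans. Autom. Control}, vol. 40, 1995.
\end{thebibliography}
\end{document}
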